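# Duality and two-sided cells for character sheaves on disconnected groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a reductive group, possibly disconnected, over an algebraically closed field $\mathbf k$, and let $D$ be a connected component of $G$. Lusztig proves two results on character sheaves in [L4].

The duality theorem [L4, 42.9], which extends [L2, 15.8(b)], is the identity
$$\mathbf d(\kappa(y))=\kappa(\vartheta(y)).$$
Here $y$ lies in the monodromic Hecke algebra $H$, $\vartheta$ is the sign involution of $H$, $\kappa$ maps $H$ to the graded Grothendieck group of character sheaves on $D$, and $\mathbf d$ is the duality operator. The other result [L4, 41.4, 41.5] extends constructions of [L2] and [Gr] by attaching a two-sided cell to each parabolic character sheaf. We prove both in full generality, as Theorems 2.6 and 3.4.

The proof of the duality theorem in [L4] uses a Mackey formula for sheaves, the asymptotic ring, a deformation to $v=1$, the cohomology of the Coxeter arrangement, a Hopf algebra structure and a twisted cocenter. We need none of these. After passing to characteristic functions, each term of $\mathbf d\kappa(y)$ is the trace of one operator on a quotient of one vector space $X$. A single decomposition of $X$ is compatible with all the quotients, and inclusion–exclusion leaves one diagonal block, which gives $\kappa\vartheta(y)$.

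For connected groups, the identity over a finite field goes back in substance to Curtis [Cu]. Its Hecke algebra form is due to Kato [Ka]; see also [Q]. Our quotients are the terms of the Deligne–Lusztig complex [DL]. The space $X$ and the alternating sum describing the surviving block come from [Ka], and the decomposition is modelled on Solomon's [So]. Kato computes the homology of a complex, whereas we only compare diagonal blocks. As a result, no orientations are needed when $D$ permutes the simple reflections. Duality for disconnected finite groups appears in [DM], and a categorical description of $\mathbf d$ for connected groups appears in [YD].

For cells we keep the outline of [L4] and shorten its steps. In particular, a formal adjunction argument, of the kind used for relative projectivity in [Hi], replaces the splitting theorem [L5, 6.6].

Section 1 contains definitions and standard facts. Section 2 treats duality and Section 3 treats cells; these two sections are independent. No result of [L4] is used.

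*Notation.* We put $\mathcal A=\mathbf Z[v,v^{-1}]$. Complexes are bounded constructible $\bar{\mathbf Q}_\ell$-complexes. We write $A\dashv K$, and call $A$ a constituent of $K$, if $A$ is a simple subquotient of some ${}^pH^jK$. If $F$ is a triangulated functor and $A\dashv FK$, then $A\dashv FA'$ for some $A'\dashv K$. We refer to this as dévissage.

## Contents

1. The algebra $H$ and characteristic functions.
2. Duality.
3. Two-sided cells.

## 1. The algebra $H$ and characteristic functions

**1.1.** Fix a Borel subgroup $B=TU$ of $G^0$ and an element $\delta\in D$ normalizing $B$ and $T$. Let $N$ be the normalizer of $T$ in $G^0$. The Weyl group $W=N/T$ has simple reflections $I$, length function $l$ and longest element $w_0$. Conjugation by $\delta$ induces an automorphism $\epsilon$ of $(W,I)$.

For $J\subset I$, let $P_J\supset B$ be the parabolic subgroup with Weyl group $W_J$, and let $\mathcal P_J$ be its conjugacy class. Let ${}^JW$ be the set of $w$ with $sw>w$ for all $s\in J$. The unipotent radical of a parabolic subgroup $P$ is $U_P$.

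For $s\in I$, let $\check\alpha_s$ be the simple coroot, and let $\dot s$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under a corresponding root homomorphism $SL_2\to G^0$. For each $w$, choose a reduced expression $s_1\cdots s_r$ and put $\dot w=\dot s_1\cdots\dot s_r$.

**1.2.** For $n$ invertible in $\mathbf k$, let $\mathfrak s_n$ be the group of isomorphism classes of rank one local systems on $T$ of order dividing $n$. Put $\mathfrak s=\bigcup_n\mathfrak s_n$, $w\lambda=\mathrm{Ad}(\dot w^{-1})^*\lambda$ and $\underline D\lambda=\mathrm{Ad}(\delta^{-1})^*\lambda$. Set $\gamma_{s,\lambda}=1$ if $\check\alpha_s^*\lambda$ is trivial, and $\gamma_{s,\lambda}=0$ otherwise.

The $\mathcal A$-algebra $H_n$ of [L3, 31.2] is generated by elements $\tilde T_w$ $(w\in W)$ and orthogonal idempotents $1_\lambda$ $(\lambda\in\mathfrak s_n)$ with sum $\tilde T_1=1$. The relations are
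$$\tilde T_w\tilde T_{w'}=\tilde T_{ww'}\ \text{ if } l(ww')=l(w)+l(w'),\qquad \tilde T_w1_\lambda=1_{w\lambda}\tilde T_w,$$
$$\tilde T_s^21_\lambda=1_\lambda+\gamma_{s,\lambda}(v-v^{-1})\tilde T_s1_\lambda .$$
The elements $\tilde T_w1_\lambda$ form a basis. Let $H=\bigcup_nH_n$. The $\mathcal A$-linear map $\vartheta:H\to H$ is given by
$$\vartheta(\tilde T_w1_\lambda)=(-1)^{l(w)}\tilde T_{w^{-1}}^{-1}1_\lambda .$$

**1.3.** For $a=(w,\lambda)\in W\times\mathfrak s$, pull $\lambda$ back to $B\dot wB$ by $u\dot wtu'\mapsto t$, where $u,u'\in U$ and $t\in T$. Let $\Delta_a$ be the extension by zero of this local system to $G^0$. Let $IC_a$ be its intersection complex, with the local system placed in degree $0$. Both have monodromy $w\lambda$ on the left and $\lambda$ on the right. That is, if $K$ is either of them, its inverse image under multiplication $B\times G^0\times B\to G^0$ is $w\lambda\boxtimes K\boxtimes\lambda$.

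Let $Z_J=\{(P,gU_P):P\in\mathcal P_J,\ g\in D\}$, so that $Z_I=D$. Consider
$$Z_\emptyset\xleftarrow{\ \mathfrak c\ }\{(B',gU_P):\ B'\in\mathcal P_\emptyset,\ B'\subset P\in\mathcal P_J,\ g\in D\}\xrightarrow{\ \mathfrak d\ }Z_J,$$
where the maps send $(B',gU_P)$ to $(B',gU_{B'})$ and to $(P,gU_P)$. The map $\mathfrak c$ is an affine space bundle and $\mathfrak d$ is proper. Put $\mathfrak f_J=\mathfrak d_!\mathfrak c^*$ and $\mathfrak e_J=\mathfrak c_!\mathfrak d^*$.

Define $i:G^0\to Z_\emptyset$ by $i(x)=(B,x\delta U)$. We have $Z_\emptyset=G^0\times^B(D/U)$. Hence, up to a fixed shift, $i^*$ identifies $G^0$-equivariant perverse sheaves on $Z_\emptyset$ with perverse sheaves on $G^0$ that are equivariant under right translation by $U$ and under $x\mapsto bx\delta b^{-1}\delta^{-1}$, $b\in B$. The complexes $\Delta_a$ and $IC_a$ have this equivariance exactly when $a$ lies in
$$\Xi=\{(w,\lambda):\ w\lambda=\underline D^{-1}\lambda\}.$$
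For $a\in\Xi$ we obtain a sheaf $\dot\Delta_a$ on $Z_\emptyset$ with $i^*\dot\Delta_a=\Delta_a$. We also obtain a simple perverse sheaf $A_a$ such that $i^*A_a$ is a shift of $IC_a$. For $a=(w,\underline D\lambda)$ and $\mathcal L\in\lambda$, these are the objects $\underline{\dot{\mathcal L}}_w$ and $\underline{\dot{\mathcal L}}{}^\sharp_w[\bar d_w]$ of [L4].

The *character sheaves* on $Z_J$ are the constituents of the $\mathfrak f_JA_a$, $a\in\Xi$, or equivalently of the $\mathfrak f_J\dot\Delta_a$.

**1.4.** In 1.4, 1.5 and Section 2, $\mathbf k$ is an algebraic closure of a finite field. Choose $\mathbf F_q$ over which $G$ and the data of 1.1 are defined and $T$ is split. Fix $\sqrt q\in\bar{\mathbf Q}_\ell$, and use $(\sqrt q)^m$ over $\mathbf F_{q^m}$. Put $\Gamma=G^0(\mathbf F_q)$. When we deal with functions, $B,U,T,N,P,U_P,\mathcal P_J$ stand for the sets of rational points. We identify functions on $\Gamma$ with elements of $\bar{\mathbf Q}_\ell[\Gamma]$.

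Let $e=|U|^{-1}\sum_{u\in U}u$ and $\mathcal Y=e\,\bar{\mathbf Q}_\ell[\Gamma]\,e$. The elements $\tau_\nu=q^{l(\nu)/2}e\nu e$, $\nu\in N$, form a basis of $\mathcal Y$. They satisfy Yokonuma's relations [Yo]:

(a) $\tau_\nu\tau_{\nu'}=\tau_{\nu\nu'}$ if $l(\nu\nu')=l(\nu)+l(\nu')$, and $\ \tau_{\dot s}^2=\tau_{\dot s^2}+q^{-1/2}\sum_{c\in\mathbf F_q^*}\tau_{\check\alpha_s(c)}\tau_{\dot s}$.

So every $\tau_\nu$ is invertible. We define a linear map $\vartheta:\mathcal Y\to\mathcal Y$ by $\vartheta(\tau_\nu)=(-1)^{l(\nu)}\tau_{\nu^{-1}}^{-1}$. We also have:

(b) *The restriction of the function $\tau_\nu\tau_{\nu'}$ to $B$ is $\tau_{\nu\nu'}$ if $\nu\nu'\in T$, and is $0$ otherwise.*

Indeed, $e\nu e\nu'e$ is the average of $e\nu u\nu'e$ over $u\in U$. The element $\nu u\nu'$ lies in $B$ exactly when $\nu\nu'\in T$ and $\nu'^{-1}u\nu'\in U$. The last condition holds for a proportion $q^{-l(\nu')}$ of the $u$.

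**1.5.** Fix $n$. Enlarge $\mathbf F_q$ so that $n$ divides $q-1$ and every element of $T$ of the form $\dot w\dot w'\dot w''^{-1}$, with $w''=ww'$, is an $n$-th power in $T(\mathbf F_q)$. These conditions persist over each $\mathbf F_{q^m}$.

Give $\lambda\in\mathfrak s_n$ the rational structure with trivial Frobenius action at $1$. Its characteristic function is a character $\theta_\lambda$ of $T$ which kills $n$-th powers. Put $e_\lambda=|T|^{-1}\sum_t\theta_\lambda(t)\tau_t$. By 1.4(a), the relations of 1.2 are respected by
$$v\mapsto\sqrt q,\qquad \tilde T_w1_\lambda\mapsto\tau_{\dot w}e_\lambda .$$
We obtain a (nonunital) ring homomorphism $\sigma:H_n\to\mathcal Y$, and $\sigma\vartheta=\vartheta\sigma$.

The characteristic function $\varphi_{w,\lambda}$ of $\Delta_{w,\lambda}$ takes the value $\theta_\lambda(t)$ at $u\dot wtu'$. Since $|U\dot wtU|=q^{l(w)}|U|$, we get

(a) $\varphi_{w,\lambda}=|B|\,\sigma(v^{l(w)}\tilde T_w1_\lambda)$.

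We shall use the following theorem [La, 1.1.2].

(b) *On a variety over $\mathbf F_q$, a class in the Grothendieck group of complexes is zero if its characteristic function vanishes over every $\mathbf F_{q^m}$.*

## 2. Duality

**2.1.** Let $\mathfrak K(D)$ be the free $\mathcal A$-module on the isomorphism classes of character sheaves on $D$. If $K$ is a mixed complex whose constituents are character sheaves, put
$$gr(K)=\sum_{A,j,k}(-1)^jv^k\,\bigl(\text{multiplicity of $A$ in the weight $k$ part of }{}^pH^jK\bigr)\,A,$$
as in [L3, 36.8]. This depends only on the class of $K$ in the Grothendieck group, and $gr(K(-1/2))=v\,gr(K)$.

Set $K_a=\mathfrak f_I\dot\Delta_a$ for $a\in\Xi$, and $K_a=0$ for $a\notin\Xi$. Define an $\mathcal A$-linear map $\kappa:H\to\mathfrak K(D)$ by
$$\kappa(v^{l(w)}\tilde T_w1_\lambda)=gr(K_{w,\lambda}).$$
This is the map $\mathfrak f\eta\tilde\omega$ of [L4, 42.3, 42.9].

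For $\epsilon(J)=J$, consider the variety of pairs $(P,g)\in\mathcal P_J\times D$ with $gPg^{-1}=P$. It has maps $c:(P,g)\mapsto(P,gU_P)$ and $d:(P,g)\mapsto g$. Put $\Psi_JK=d_!c^*c_!d^*K(\dim U_{P_J})$. This functor induces an $\mathcal A$-linear endomorphism $\Psi_J$ of $\mathfrak K(D)$ with $gr(\Psi_JK)=\Psi_J\,gr(K)$; see [L3, 38.2, 38.3]. It is written $f_Je_J$ in [L4]. The duality operator is
$$\mathbf d=\sum_{J\subset I,\ \epsilon(J)=J}(-1)^{|J_\epsilon|}\Psi_J,$$
where $J_\epsilon$ is the set of $\epsilon$-orbits in $J$. By the trace formula, $\Psi_J$ acts on characteristic functions by
$$(\Psi_J\phi)(g)=\sum_{P\in\mathcal P_J,\ gPg^{-1}=P}\ |U_P|^{-1}\sum_{u\in U_P}\phi(gu).$$
We use the same letter $\mathbf d$ for the alternating sum of these operators on functions.

**2.2.** Let $V=\bar{\mathbf Q}_\ell[\Gamma]e$. It is a left $\Gamma$-module and a right $\mathcal Y$-module. For $y\in\mathcal Y$ and $g\in D(\mathbf F_q)=\Gamma\delta$, put
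$$\chi_y(g)=\sum_{x\in\Gamma}y(x^{-1}gx\delta^{-1})=\mathrm{tr}\bigl(\xi\mapsto g^{-1}\xi y\delta,\ V\bigr).$$
To see the second equality, compute the trace on $\bar{\mathbf Q}_\ell[\Gamma]$, which this operator maps into $V$. We fix $y$ and $g$ through 2.5.

For any $J\subset I$ let
$$X_J=\bigoplus_{P\in\mathcal P_J}V^{U_P},$$
and write $(P,\xi)$ for a vector in the summand indexed by $P$. Define $\Phi:X_J\to X_{\epsilon^{-1}(J)}$ by $\Phi(P,\xi)=(g^{-1}Pg,\ g^{-1}\xi y\delta)$. Then:

(a) *If $\epsilon(J)=J$, then $(\Psi_J\chi_y)(g)=\mathrm{tr}(\Phi,X_J)$.*

Indeed, only the summands with $gPg^{-1}=P$ contribute to the trace. The projection of $V$ onto $V^{U_P}$ is the average over $U_P$, so such a summand contributes $|U_P|^{-1}\sum_u\chi_y(gu)$.

**2.3.** Let $\mathcal Y_J=e\,\bar{\mathbf Q}_\ell[P_J]\,e$. In particular $\mathcal Y_\emptyset$ is spanned by the $\tau_t$, $t\in T$. Put
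$$X=V\otimes_{\mathcal Y_\emptyset}\mathcal Y=\bigoplus_{w\in W}V\otimes\tau_{\dot w},$$
a sum of $|W|$ copies of $V$. Define $\pi_J:X\to X_J$ and $\Phi:X\to X$ by
$$\pi_J(xe\otimes h)=(xP_Jx^{-1},\,xh)\quad(x\in\Gamma),\qquad \Phi(\xi\otimes h)=g^{-1}\xi\delta\otimes\delta^{-1}hy\delta .$$
These formulas give at once:

(a) $\pi_J(\xi h'\otimes h)=\pi_J(\xi\otimes h'h)$ for $h'\in\mathcal Y_J$, and $\ \pi_{\epsilon^{-1}(J)}\Phi=\Phi\pi_J$.

Next we prove:

(b) *$\pi_J$ maps $\bigoplus_{z\in{}^JW}V\otimes\tau_{\dot z}$ isomorphically onto $X_J$.*

Let $P=P_J$ and $z\in{}^JW$. Since $z^{-1}$ preserves the signs of the roots of $W_J$, we have $U_P\,(P\cap\dot zU\dot z^{-1})=U$. Hence for $p\in P$ the double coset $U_Pp\dot zU$ equals $pU\dot zU$, and two elements $p$ give the same double coset exactly when they have the same image in $P/U$.

Now $\Gamma=\bigsqcup_{z\in{}^JW}P\dot zU$. So the elements $p\tau_{\dot z}$, for $p\in P/U$ and $z\in{}^JW$, are nonzero multiples of the indicator functions of all the distinct $(U_P,U)$-double cosets. They therefore form a basis of $V^{U_P}$. Translating by $\Gamma$, we see that the vectors $xe\otimes\tau_{\dot z}$, for $x\in\Gamma/U$ and $z\in{}^JW$, map to a basis of $X_J$. This gives (b).

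**2.4.** For $w\in W$ let $I(w)=\{s\in I:sw<w\}$, and let $z$ be the shortest element of $W_{I(w)}w$. The longest element of this coset is $w$. Define $\beta_w:V\to X$ by
$$\beta_w(\xi)=\sum_{x\in W_{I(w)}}(-1)^{l(x)}\,\xi\tau_{\dot x}^{-1}\otimes\tau_{\dot x}\tau_{\dot z}.$$
Because the tensor product is over $\mathcal Y_\emptyset$, each term is independent of the representative of $x$. Let $M_w=\beta_w(V)$. We claim:

(a) $\displaystyle X=\bigoplus_{w\in W}M_w\quad\text{and}\quad\ker\pi_J=\bigoplus_{w:\ I(w)\cap J\ne\emptyset}M_w .$

The component of $\beta_w$ in $V\otimes\tau_{\dot w}$ is an isomorphism, and its other components involve shorter elements of $W$. So $\beta_w$ is injective, and the first equality follows by triangularity.

If $s\in I(w)\cap J$, then by 2.3(a) the terms indexed by $x$ and $sx$ cancel under $\pi_J$. Thus the right side of the second equality is contained in the left side. Both have dimension $(|W|-|{}^JW|)\dim V$, by 2.3(b). This establishes (a).

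**Proposition 2.5.** *For every $y\in\mathcal Y$ we have $\mathbf d\chi_y=\chi_{\vartheta(y)}$.*

Let $t_w$ be the trace of the diagonal block of $\Phi$ on $M_w$. By 2.2(a), 2.3 and 2.4(a),
$$(\mathbf d\chi_y)(g)=\sum_{w\in W}t_w\sum_{J\subset I-I(w),\ \epsilon(J)=J}(-1)^{|J_\epsilon|}.\tag{a}$$
If $s\in I(w)$, then $M_w\subset\ker\pi_{\{s\}}$, and therefore
$$\Phi(M_w)\subset\ker\pi_{\{\epsilon^{-1}(s)\}}=\bigoplus_{w':\ \epsilon^{-1}(s)\in I(w')}M_{w'} .$$
It follows that $t_w=0$ unless $I(w)$ is $\epsilon$-stable, and also that $\Phi(M_{w_0})\subset M_{w_0}$. When $I(w)$ is $\epsilon$-stable, the inner sum in (a) vanishes unless $I(w)=I$, that is, unless $w=w_0$. Hence
$$(\mathbf d\chi_y)(g)=\mathrm{tr}(\Phi,M_{w_0}).$$

Define $\rho:X\to V$ by $\rho(\xi\otimes h)=\xi\cdot(h|_B)$. Then $\rho\beta_{w_0}=1$, so the last trace equals the trace of $\rho\Phi\beta_{w_0}$ on $V$. By linearity we may take $y=\tau_\nu$. Then
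$$\rho\Phi\beta_{w_0}(\xi)=g^{-1}\xi\Bigl(\sum_{x\in W}(-1)^{l(x)}\tau_{\dot x}^{-1}\cdot(\tau_{\dot x}\tau_\nu)|_B\Bigr)\delta .$$
By 1.4(b), only the class $x$ of $\nu^{-1}$ contributes. Using $\nu^{-1}$ as its representative, we find that the sum is $(-1)^{l(\nu)}\tau_{\nu^{-1}}^{-1}=\vartheta(y)$. So the trace is $\chi_{\vartheta(y)}(g)$. ∎

**Theorem 2.6** ([L4, 42.9])**.** *For every $y\in H$ we have $\mathbf d(\kappa(y))=\kappa(\vartheta(y))$ in $\mathfrak K(D)$.*

We may take $y=v^{l(w)}\tilde T_w1_\lambda$ with $\lambda\in\mathfrak s_n$. Choose $q$ as in 1.5.

The characteristic function of $K_{w,\lambda}$ is $\chi_{\sigma(y)}$. Indeed, by 1.5(a),
$$\chi_{\sigma(y)}(g)=|B|^{-1}\sum_{x\in\Gamma}\varphi_{w,\lambda}(x^{-1}gx\delta^{-1}).$$
For $(w,\lambda)\in\Xi$, this is the trace formula for $\mathfrak f_I\dot\Delta_{w,\lambda}$. For $(w,\lambda)\notin\Xi$, the sum vanishes, since replacing $x$ by $xt$ multiplies the summand by a nontrivial character of $t\in T$.

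Write $\vartheta(y)=\sum_{w',j}r_{w',j}\,v^{j+l(w')}\tilde T_{w'}1_\lambda$ with $r_{w',j}\in\mathbf Z$. Consider the class
$$\sum_{\epsilon(J)=J}(-1)^{|J_\epsilon|}[\Psi_JK_{w,\lambda}]-\sum_{w',j}r_{w',j}\,[K_{w',\lambda}(-j/2)].$$
Its characteristic function is $\mathbf d\chi_{\sigma(y)}-\chi_{\sigma\vartheta(y)}$. This is zero by Proposition 2.5, because $\sigma\vartheta=\vartheta\sigma$. The same holds over every $\mathbf F_{q^m}$, so the class is zero by 1.5(b). Applying $gr$ gives the theorem. ∎

## 3. Two-sided cells

**3.1.** The field $\mathbf k$ is again arbitrary. Let $h\mapsto\bar h$ be the ring involution of $H$ with $\overline{v^j\tilde T_w1_\lambda}=v^{-j}\tilde T_{w^{-1}}^{-1}1_\lambda$. The canonical basis element $c_{w,\lambda}$ of [L3, 34.4] is the unique bar-invariant element such that all coefficients of $c_{w,\lambda}-\tilde T_w1_\lambda$ lie in $v^{-1}\mathbf Z[v^{-1}]$. For example,
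$$c_{s,\mu}=\tilde T_s1_\mu+\gamma_{s,\mu}v^{-1}1_\mu.$$

Let $H_J$ be the span of the $\tilde T_w1_\lambda$ with $w\in W_J$. Fix any $J\subset I$, not necessarily $\epsilon$-stable. Let $\preceq$ be the preorder on $W\times\mathfrak s$ generated by the rule that $a'\preceq a$ if $c_{a'}$ appears in an element of $H_Jc_aH_{\epsilon(J)}$. Its equivalence classes are called *cells*. They are the $(J,J')$-two-sided cells of [L4, 40.9] with $J'=\epsilon(J)$.

Let $U_w=U\cap\dot wU^-\dot w^{-1}$, where $U^-$ is opposite to $U$. For a complex $K$ on $G^0$, pull $K$ back to $U_w\times G^0$ by $(u,x)\mapsto(u\dot w)^{-1}x$, and let $\mathsf L_wK$ be the direct image with compact support on $G^0$. Define $\mathsf R_wK$ in the same way from $(u,x)\mapsto xu\dot w$. For the chosen reduced expression of $w$, multiplication is an isomorphism $\prod_kU_{s_k}\dot s_k\to U_w\dot w$. Therefore

(a) $\mathsf L_w=\mathsf L_{s_1}\cdots\mathsf L_{s_r}$ and $\mathsf R_w=\mathsf R_{s_1}\cdots\mathsf R_{s_r}$.

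The next lemma is part of the classical dictionary between canonical bases and intersection complexes ([Sp], [L1, Ch. 1], [MS]). We include the standard argument.

**Lemma 3.2.** *Let $s\in I$. Every constituent of $\mathsf L_sIC_a$ is a shift of some $IC_{a'}$ such that $c_{a'}$ appears in an element of $H_{\{s\}}c_a$. The same holds for $\mathsf R_sIC_a$ and $c_aH_{\{s\}}$.*

Inversion on $G^0$ exchanges $\mathsf L_s$ and $\mathsf R_s$. It corresponds to the antiautomorphism $\tilde T_w\mapsto\tilde T_{w^{-1}}$, $1_\lambda\mapsto1_{\lambda^{-1}}$, which permutes the canonical basis. So it suffices to treat $\mathsf L_s$. By the usual specialization [BBD, §6], we may work in the setting of 1.5.

Let $a=(w,\lambda)$, $\mu=w\lambda$ and $K=IC_a$. For a mixed complex $K'$ on $G^0$ put
$$\mathbf h(K')=\sum_{x\in W}\sum_{k,j}(-1)^k\dim H^k(K'_{\dot x})_j\;v^{j+l(x)}\tilde T_x1_\lambda,$$
where the subscript $j$ denotes the part of weight $j$. Set $c'_{w,\lambda}=v^{-l(w)}\mathbf h(K)$. For $x<w$, the group $H^k(K_{\dot x})$ has weights at most $k$ and vanishes for $k\ge l(w)-l(x)$. Hence the coefficients of $c'_{w,\lambda}-\tilde T_w1_\lambda$ lie in $v^{-1}\mathbf Z[v^{-1}]$.

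By the monodromy of $K$, its stalk at $\dot x$ vanishes unless $x\lambda=\mu$. For the same reason, its characteristic function is $\sum_x\mathrm{tr}(\mathrm{Frob},K_{\dot x})\varphi_{x,\lambda}$. The functor $\mathsf L_s$ multiplies this function on the left by $q\,e\dot se=\sqrt q\,\tau_{\dot s}$. Using 1.5(a), and applying 1.5(b) at the points $\dot x$, we obtain $\mathbf h(\mathsf L_sK)=v\tilde T_s\mathbf h(K)$.

The complex $IC_{s,\mu}\boxtimes K$ descends to an intersection complex on $P_{\{s\}}\times^BG^0$. Let $C$ be its direct image under the multiplication map to $G^0$, which is projective. By the computation in $SL_2$, the complex $IC_{s,\mu}$ is a local system on $P_{\{s\}}$ if $\gamma_{s,\mu}=1$, and equals $\Delta_{s,\mu}$ otherwise. The two Bruhat cells of $P_{\{s\}}$ therefore give a distinguished triangle
$$\mathsf L_sK\to C\to K^{\oplus\gamma_{s,\mu}}\to .\tag{a}$$
Hence $\mathbf h(C)=v^{l(w)+1}c_{s,\mu}c'_{w,\lambda}$.

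The complex $C$ is pure of weight $0$. It is $U$-equivariant on the left and has monodromy $\lambda$ on the right. By the decomposition theorem [BBD, 5.4.1, 5.4.5], it is geometrically a sum $\bigoplus_{x,k}E_{x,k}\otimes IC_{x,\lambda}[-k]$, where the multiplicity space $E_{x,k}$ has weight $k$. Thus
$$c_{s,\mu}c'_{w,\lambda}=\sum_xr_xc'_{x,\lambda},\qquad r_x=\sum_k(-1)^k\dim E_{x,k}\,v^{k+l(x)-l(w)-1}.\tag{b}$$
The relative hard Lefschetz theorem [BBD, 5.4.10] gives $\bar r_x=r_x$. When $sw>w$, comparison of leading terms gives $r_{sw}=1$, and every other $x$ in (b) is shorter than $sw$. Starting from $c'_{1,\lambda}=1_\lambda$, induction on length shows that every $c'_{w,\lambda}$ is bar-invariant. Hence $c'_{w,\lambda}=c_{w,\lambda}$.

By (b), a shift of $IC_{x,\lambda}$ occurs in $C$ exactly when $c_{x,\lambda}$ appears in $c_{s,\mu}c_a$. By (a), every constituent of $\mathsf L_sK$ is a constituent of $C$ or of $K$. Since $c_a=1_\mu c_a$, the lemma follows. ∎

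**Lemma 3.3.** *For $a\in\Xi$, every constituent of $\mathfrak e_J\mathfrak f_JA_a$ is of the form $A_{a'}$ with $a'\in\Xi$ and $a'\preceq a$.*

These constituents are $G^0$-equivariant. By 1.3, it is therefore enough to show that the constituents of $i^*\mathfrak e_J\mathfrak f_JA_a$ are shifts of complexes $IC_{a'}$ with $a'\preceq a$.

Let $P=P_J$. By base change, $i^*\mathfrak e_J\mathfrak f_JA_a$ is obtained by pulling $A_a$ back along
$$G^0\times U/U_P\times P/B\to Z_\emptyset,\qquad(x,uU_P,pB)\mapsto p\cdot i(p^{-1}x\delta up\delta^{-1}),$$
and taking the direct image with compact support on $G^0$. Replacing $U/U_P$ by $U$ only introduces a shift.

Stratify $P/B$ by its Bruhat cells, writing $p=u_1\dot w$ with $w\in W_J$ and $u_1\in U_w$. Since $A_a$ is equivariant, the contribution of such a cell is obtained, up to shift, by pulling $IC_a$ back along
$$(x,u,u_1)\mapsto(u_1\dot w)^{-1}\,x\,(\delta uu_1\dot w\delta^{-1}).$$
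Put $w'=\epsilon(w)$. As $u$ runs through $U$, the last factor runs through $U\delta\dot w\delta^{-1}$. It can thus be written uniquely as $u_2\dot w'tu_3$, where $t\in T$ is fixed, $u_2\in U_{w'}$ and $u_3\in U\cap\dot w'^{-1}U\dot w'$. Right translation by $tu_3$ does not affect $IC_a$. So the contribution is a shift of $\mathsf L_w\mathsf R_{\epsilon(w)}IC_a$. We conclude by 3.1(a), Lemma 3.2 and dévissage. ∎

**Theorem 3.4** ([L4, 41.4, 41.5])**.** *Let $A$ be a character sheaf on $Z_J$, and put*
$$\Xi^f(A)=\{a\in\Xi:A\dashv\mathfrak f_JA_a\},\qquad\Xi^e(A)=\{a\in\Xi:A_a\dashv\mathfrak e_JA\}.$$
*These sets meet, and $a'\preceq a$ for all $a'\in\Xi^e(A)$ and $a\in\Xi^f(A)$. Consequently their intersection lies in a single cell $\mathbf c_A$. This is the least cell meeting $\Xi^f(A)$ and the greatest cell meeting $\Xi^e(A)$.*

The set $\Xi^f(A)$ is nonempty by definition. Let $a$ be any element of it. By the decomposition theorem, for some $m$ there are morphisms
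$$A\to\mathfrak f_JA_a[m]\to A\tag{a}$$
whose composite is the identity. So $\mathfrak e_JA$ is a direct summand of $\mathfrak e_J\mathfrak f_JA_a[m]$. By Lemma 3.3, each constituent of $\mathfrak e_JA$ is some $A_{a'}$ with $a'\preceq a$. This proves the inequality.

Since $\mathfrak d$ is proper and $\mathfrak c$ is smooth, say of relative dimension $r$, the functor $\mathfrak e_J[2r](r)$ is left adjoint to $\mathfrak f_J$. The first morphism in (a) therefore factors through the unit $A\to\mathfrak f_J\mathfrak e_JA[2r](r)$. It follows that the unit is a split monomorphism, so $A\dashv\mathfrak f_J\mathfrak e_JA$. By dévissage, $A\dashv\mathfrak f_JA_{a'}$ for some constituent $A_{a'}$ of $\mathfrak e_JA$. Then $a'\in\Xi^f(A)\cap\Xi^e(A)$. The remaining assertions follow from the inequality. ∎
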